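# Dimension-free stability of the Loomis–Whitney and uniform cover inequalities, with the sharp constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellis, Friedgut, Kindler and Yehudayoff proved that a set $S\subset\mathbb Z^d$ for which the uniform cover inequality is $\varepsilon$-tight differs from a box in $O(d^2\rho\varepsilon)|S|$ points, where $\rho$ is a parameter of the cover. They conjectured that the factor $d^2$ can be removed. We prove this conjecture and find the optimal leading constant: the bound is $(1+o(1))\varepsilon|S|/(2^{1/\rho}-1)$ as $\rho\varepsilon\to0$, uniformly over all dimensions and all uniform covers. We also prove dimension-free stability of Shearer's entropy inequality for arbitrary finitely supported distributions. Finally, we show that the sharp stability rate for the edge-isoperimetric inequality in $\mathbb Z^d$ is $\sqrt2\,d\sqrt\varepsilon$, which disproves a second conjecture of the same authors.

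## 1. Introduction

Logarithms are natural. The constants $C,C_1,\dots$ and all implied constants in $O(\cdot)$ are absolute, unless a dependence is indicated.

A *box* is a product of $d$ finite subsets of $\mathbb Z$. For finite nonempty $S\subset\mathbb Z^d$ put
$$\operatorname{dist}(S)=\min_{B\text{ a box}}\frac{|S\triangle B|}{|S|}\le 1 .$$
A *fractional partition* of $[d]$ is a family of weights $w_g\ge0$, $g\subseteq[d]$, with $\sum_{g\ni i}w_g=1$ for all $i$. For $0<\sigma\le1$, we call it *$\sigma$-separating* if
$$\sum_{g\ni i,\ g\not\ni j}w_g\ge\sigma\qquad\text{for all } i\ne j .$$
Equivalently, $\sum_{g\supseteq\{i,j\}}w_g\le1-\sigma$ for all $i\neq j$.

Let $\pi_g$ be the projection onto the coordinates in $g$. The weighted uniform cover inequality [4, 5] states that
$$|S|\le\Phi_w(S):=\prod_g|\pi_gS|^{w_g}.$$
The Loomis–Whitney inequality [12] is the case of equal weights on the $(d-1)$-sets, where $\sigma=1/(d-1)$.

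### Previous results

For a family $\mathcal G$ of subsets of $[d]$, let $m(\mathcal G)$ be the minimum over $i$ of the number of members containing $i$. Let $\sigma(\mathcal G)$ be the minimum over $i\ne j$ of the number containing $i$ but not $j$. When both are positive, put $\rho(\mathcal G)=m(\mathcal G)/\sigma(\mathcal G)\ge1$. Ellis, Friedgut, Kindler and Yehudayoff [6] proved that
$$|S|\ge(1-\varepsilon)\Big(\prod_{g\in\mathcal G}|\pi_gS|\Big)^{1/m(\mathcal G)}\tag{1}$$
implies $\operatorname{dist}(S)\le(4d^2+64d)\rho(\mathcal G)\varepsilon$. They deduced that a set whose edge boundary satisfies
$$|\partial S|\le(1+\varepsilon)\,2d\,|S|^{(d-1)/d}\tag{2}$$
differs in at most $72d^{5/2}\sqrt\varepsilon\,|S|$ points from a *cube*, meaning a product of intervals of equal length. In [6, §5] they conjectured that these two bounds can be improved to $C\rho(\mathcal G)\varepsilon$ and $C\sqrt{d\varepsilon}\,|S|$.

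We know of no later improvement of either bound. Related work includes the following.

- Barber, Erde, Keevash and Roberts [3] prove isoperimetric stability for general Cayley graphs on $\mathbb Z^d$, with a larger power of $d$.
- Jakhar, Kurri, Chillara and Prabhakaran [10] study equality and stability in Shearer-type inequalities in terms of mutual information.
- Ammari [1] proves stability for extremizable Brascamp–Lieb inequalities. Our concern here is uniformity in the dimension and the cover.

### New results

Throughout, $d\ge2$.

**Theorem 1.** *Let $w$ be a $\sigma$-separating fractional partition of $[d]$, and let $S\subset\mathbb Z^d$ be finite and nonempty. If $|S|\ge(1-\varepsilon)\Phi_w(S)$, then*
$$\operatorname{dist}(S)\le\frac{\varepsilon}{2^\sigma-1}+C\Big(\frac\varepsilon\sigma\Big)^{13/12}.$$
*In particular, $\operatorname{dist}(S)=O(\varepsilon/\sigma)$. For every $1\le k<d$, the coefficient $1/(2^\sigma-1)$ is optimal for equal weights on the $k$-subsets of $[d]$, where $\sigma=(d-k)/(d-1)$.*

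For a uniform cover $\mathcal G$, the weights $1/m(\mathcal G)$ give $\sigma=1/\rho(\mathcal G)$. For Loomis–Whitney, the constant of order $d^3$ in [6] becomes one of order $d$. Its optimal value as $\varepsilon\to0$ is exactly $1/(2^{1/(d-1)}-1)$, which is $1+\sqrt2$ when $d=3$.

**Corollary 2** (the first conjecture of [6]). *For every family $\mathcal G$ with $m(\mathcal G),\sigma(\mathcal G)>0$, uniform or not, (1) implies $\operatorname{dist}(S)\le C\rho(\mathcal G)\varepsilon$.*

For a finitely supported random vector $X=(X_1,\dots,X_d)$, the deficit in Shearer's inequality is
$$\mathcal D_w(X)=\sum_gw_gH(X_g)-H(X).$$

**Theorem 3.** *If $w$ is $\sigma$-separating and $X$ has law $P$, then there is a product law $Q$ with*
$$\sum_x\big(\sqrt{P(x)}-\sqrt{Q(x)}\big)^2\le C\,\mathcal D_w(X)/\sigma .$$

The argument of [6] gives this with $d-1$ in place of $C$.

**Theorem 4.** *If a finite nonempty $S\subset\mathbb Z^d$ satisfies (2), then some cube $Q$ satisfies*
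$$|S\triangle Q|\le\big(\sqrt2\,d\sqrt\varepsilon+Cd^2\varepsilon\big)|S| .$$
*In particular, some cube satisfies $|S\triangle Q|=O(d\sqrt\varepsilon)|S|$. The coefficient $\sqrt2\,d$ is optimal for every even $d$, so the second conjecture of [6] is false.*

The order $d\sqrt\varepsilon$ matches Harutyunyan's conjecture [9] for the continuous anisotropic isoperimetric inequality. Our absolute constants are large, and we have not optimized them or the exponent $13/12$.

### Method

Near a box, the deficit can be estimated to first order, up to an error $o(\operatorname{dist}(S))$. This alone is useless when $\sigma$ is tiny, since the main term has size $\sigma\operatorname{dist}(S)$. Section 3 overcomes this by replacing $w$ with a much better separated partition, at almost no cost in $\mathcal D_w/\sigma$. Section 4 gives the local estimate, and Section 5 makes it global by an induction on $d$ that loses nothing. Theorem 3 uses the same amplification, a martingale argument, and a theorem of Harrow and Montanaro [8].

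## 2. Basic properties of the deficit

We write $X_{<j}=X_{[j-1]}$ and $X_{-i}=X_{[d]\setminus\{i\}}$, and $D(\cdot\|\cdot)$ for relative entropy. We use Pinsker's inequality in the form $\|P-Q\|_1^2\le2D(P\|Q)$.

We also apply $\mathcal D_w$ to laws. For a law on the coordinates $[d]\setminus\{i\}$, each $g$ is replaced by $g\setminus\{i\}$, which preserves $\sigma$-separation. Let $\mathcal D_w(S)$ be the deficit of the uniform law on $S$. Then
$$\mathcal D_w(S)\le\delta_w(S):=\ln\big(\Phi_w(S)/|S|\big).$$

**Lemma 5.** *Let $w$ be $\sigma$-separating.*

*(a)* $\displaystyle\mathcal D_w(X)=\sum_j\sum_{g\ni j}w_g\,I(X_j;X_{<j}\mid X_{g\cap[j-1]})$. *Hence $\mathcal D_w(X)\ge\mathcal D_w(X_{<d})\ge0$.*

*(b)* $\sigma I(X_i;X_{-i})\le\mathcal D_w(X)$ *for every $i$.*

*(c) If each $Y_i$ is a function of $X_i$, then*
$$\mathcal D_w(X)\ge\mathcal D_w(Y)+\sum_y\Pr(Y=y)\,\mathcal D_w(X\mid Y=y).$$

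*(d)* $\displaystyle\mathcal D_w(X)=\sum_t\Pr(X_i=t)\,\mathcal D_w(X_{-i}\mid X_i=t)+\sum_{g\not\ni i}w_gI(X_i;X_g)$.

*Proof.* Parts (a) and (d) follow from the chain rule and $\sum_{g\ni j}w_g=1$. Part (c) follows from $H(X)=H(Y)+H(X\mid Y)$ and $H(X_g)\ge H(Y_g)+H(X_g\mid Y)$.

Part (b) is from [6]; we include a proof. We may take $i=1$. If $j\in g$ and $1\notin g$, the mutual information in (a) is at least
$$H(X_j\mid X_2,\dots,X_{j-1})-H(X_j\mid X_{<j})=I(X_j;X_1\mid X_2,\dots,X_{j-1}).$$
For each $j\ge2$, such $g$ have total weight at least $\sigma$. Sum over $j$. ∎

For the uniform measure $\mu$ on a finite product set, $E$ denotes expectation and $E_g$ denotes conditional expectation given the coordinates in $g$. Every function has an orthogonal (Efron–Stein) decomposition $\phi=\sum_{A\subseteq[d]}\phi_A$ with $E_g\phi=\sum_{A\subseteq g}\phi_A$. Put
$$V(\phi)=\sum_i\operatorname{Var}(E_{\{i\}}\phi)\le\operatorname{Var}\phi .$$
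If $|A|\ge2$, the sets $g\supseteq A$ have total weight at most $1-\sigma$. Hence
$$\sum_gw_g\operatorname{Var}(E_g\phi)\le(1-\sigma)\operatorname{Var}\phi+\sigma V(\phi).\tag{3}$$

## 3. Amplifying the separation

**Lemma 6.** *Let $w$ be $\sigma$-separating, and fix $X$.*

*(a) For $0<\gamma\le1/8$ there are $\tau>0$ and a $\tau$-separating fractional partition $v$ with*
$$\frac1\tau\sum_gv_g\le\frac2{\gamma^2},\qquad\frac{\mathcal D_v(X)}\tau\le(1-2\gamma)^{-4}\,\frac{\mathcal D_w(X)}\sigma .$$

*(b) For $0<\theta<1$ there is a $(1-\theta)$-separating fractional partition $v$ with $\mathcal D_v(X)\le C_\theta\mathcal D_w(X)/\sigma$, where $C_\theta$ depends only on $\theta$.*

The proof uses the recursion $p\mapsto p^2,\ 1-(1-p)^2$, familiar from polarization of the erasure channel [2].

*Proof.* Put $F(A)=H(X_A)-\sum_{j\in A}H(X_j\mid X_{<j})$. This function is nonnegative and submodular:
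$$F(A\cap A')+F(A\cup A')\le F(A)+F(A').$$
In particular, it is subadditive under both intersections and unions.

Say that a random set $A\subseteq[d]$ has *type* $(p,s)$, where $s>0$, if $\Pr(i\in A)=p$ and $\Pr(i\in A,\,j\notin A)\ge s$ for all $i\ne j$. Given a type, write
$$q=1-p,\qquad r=\frac s{pq},\qquad J=\frac{\mathbb EF(A)}s .$$
Note that $s\le\min(p,q)$. The weights $v_g=\Pr(A=g)/p$ form a $\tau$-separating fractional partition with $\tau=s/p$, and
$$\frac1\tau\sum_gv_g=\frac1s,\qquad\frac{\mathcal D_v(X)}\tau=J .$$
The intersection of $k$ independent copies of $A$ has type $(p^k,\ p^k-(p-s)^k)$. Their union has type $(1-q^k,\ q^k-(q-s)^k)$.

Start with $\Pr(A=g)=w_g/W$, where $W=\sum_gw_g$. This has type $(1/W,\sigma/W)$ and $J=J_0:=\mathcal D_w(X)/\sigma$.

*First stage.* While $r<\gamma$, replace $A$ by the intersection or the union of two independent copies, whichever has the smaller $J$. The two new values of $s$ sum to $2s(1-s)$. The two new values of $\mathbb EF$ sum to at most $2\mathbb EF(A)$. So the new value $J'$ satisfies $J'\le J/(1-s)$.

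For an intersection, direct calculation gives
$$r'-r=r(1-r)\frac q{1+p}.\tag{4}$$
For a union, the same holds with $p$ and $q$ interchanged. In both cases $r<r'\le2r$ and $1-r'\le(1-r)(1-s/2)$. Since $(1-s/2)^3\le1-s$ for $s\le1/2$, the quantity $J(1-r)^3$ never increases.

This stage terminates. Otherwise $r$ increases to a limit in $(0,\gamma]$. By (4), eventually every intersection step has $p>0.9$ and every union step has $p<0.1$. Such an intersection step leaves $p>0.8$, and such a union step leaves $p<0.2$. So eventually all steps are of the same kind. But repeated intersections send $p$ to $0$, and repeated unions send $p$ to $1$, a contradiction.

At the end $r\ge\gamma$, and $r\le2\gamma$ if any step was made. Thus $J\le(1-2\gamma)^{-3}J_0$.

*Second stage.* If $\min(p,q)\ge\gamma$, then $s=rpq\ge\gamma^2/2$ and (a) follows.

If $q<\gamma$, intersect $k=\lceil\gamma/q\rceil$ independent copies. Then $\mathbb EF$ grows by a factor of at most $k$, while
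$$s'=p^k-(p-s)^k\ge ks(1-2q)^{k-1}\ge(1-2\gamma)ks .$$
So $J'\le J/(1-2\gamma)$. Also $ks\ge\gamma rp\ge\gamma^2(1-\gamma)$, so $s'\ge\gamma^2/2$. If $p<\gamma$, use unions symmetrically. This proves (a).

For (b), take the random set just obtained with $\gamma=1/8$, so that $p\ge s\ge1/128$. Intersect $k$ copies, where $k$ is least with $(127/128)^k\le\theta$. The resulting partition gives each pair of coordinates weight at most $(1-s/p)^k\le\theta$. Its deficit is at most $kp^{-k}\mathbb EF(A)\le k\,128^k(4/3)^4J_0$. ∎

## 4. The sharp estimate near a box

**Proposition 7.** *Let $w$ be $\sigma$-separating and let $\eta=\operatorname{dist}(S)$. Then*
$$\text{(a)}\quad\eta\le\frac{\mathcal D_w(S)}{\sigma\ln2}+C_1\eta^{13/12},\qquad\qquad\text{(b)}\quad\eta\le\frac{\delta_w(S)}{2^\sigma-1}+C_1\eta^{13/12}.$$

By enlarging $C_1$, we may assume that $\eta$ is positive and less than a sufficiently small absolute constant.

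### Step 1: a core box with evenly spread holes

Let $B=\prod B_i$ attain $\operatorname{dist}(S)$. The density of $B\setminus S$ in $B$ is at most $2\eta$. Let $h_i(t)$ be its density in the slice $\{x\in B:x_i=t\}$, and put
$$R_i=\{t\in B_i:h_i(t)\le\eta^{1/8}\},\qquad R=\prod R_i .$$
Each $h_i$ has mean at most $2\eta$, and $\sum_i\operatorname{Var}h_i\le2\eta$. Chebyshev's inequality gives
$$\sum_i|B_i\setminus R_i|/|B_i|=O(\eta^{3/4}).$$
So $R$ fills all but an $O(\eta^{3/4})$ fraction of $B$. The same holds for each slice of $R$ within the corresponding slice of $B$.

From now on $\mu$ is the uniform measure on $R$, and $h=\mu(R\setminus S)$. We have
$$h=O(\eta),\qquad|S\setminus R|=O(\eta^{3/4})|S|,\qquad|R|=(1+O(\eta^{3/4}))|S|,$$
and $R\setminus S$ has density at most $2\eta^{1/8}$ in every slice of $R$.

Let $\chi=1_{R\setminus S}$ and $V=V(\chi)\le h$. We bound $V$ by a standard fourth-moment argument (compare global hypercontractivity [11]). The function $\ell=\sum_i(E_{\{i\}}\chi-h)$ is a sum of independent centred terms bounded by $2\eta^{1/8}$. Hence $E\ell^4\le3V^2+4\eta^{1/4}V$. Hölder's inequality gives $V=E[\chi\ell]\le h^{3/4}(E\ell^4)^{1/4}$, and therefore
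$$V\le h(3h+4\eta^{1/4})^{1/3}=O(\eta^{13/12}).\tag{5}$$

### Step 2: a formula for the distance

The *pattern* $y(x)$ of $x\in\mathbb Z^d$ is obtained by replacing each coordinate $x_i\in R_i$ by the symbol $*$. The remaining coordinates are *exceptional*. The *cell* $K_y$ is the set of points with pattern $y$. We write $*$ also for the all-star pattern, so $K_*=R$.

Among the patterns of points of $S$, let $\mathcal Y_1$ consist of those with exactly one exceptional coordinate, denoted $i(y)$. Let $\mathcal Y_2$ consist of those with at least two. Put $u_y=|S\cap K_y|/|S|$. For $y\in\mathcal Y_1$ put
$$a_y=\frac{|S\cap K_y|}{|K_y|},\qquad\lambda_y=\min(2,1/a_y)\in[1,2].$$
We claim that
$$\eta=h+\sum_{y\in\mathcal Y_1}u_y(\lambda_y-1)+\sum_{y\in\mathcal Y_2}u_y+O(\eta^{3/2}).\tag{6}$$

Consider any box $R'\supseteq R$ for which the numbers $b_i=|R'_i\setminus R_i|/|R_i|$ sum to $O(\eta^{3/4})$. It is a union of cells. We count the contributions to $|S\triangle R'|/|S|$.

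- The cell $R$ contributes $h+O(\eta^{7/4})$.
- The cells with at least two exceptional coordinates contribute $\sum_{\mathcal Y_2}u_y+O(\eta^{3/2})$, since $R'$ has only $|R|\big(\prod(1+b_i)-1-\sum b_i\big)$ points in them.
- A cell with $y\in\mathcal Y_1$ contributes at least $\min(a_y,1-a_y)|K_y|/|S|=u_y(\lambda_y-1)$.
- A cell with one exceptional coordinate that misses $S$ contributes at least $0$.

Taking $R'=B$ gives "$\ge$" in (6). Now let $R'\supseteq R$ be the box whose cells with one exceptional coordinate are exactly those with $a_y>1/2$. It has $\sum b_i\le2|S\setminus R|/|R|=O(\eta^{3/4})$, and it gives equality in the last two items. This proves "$\le$".

### Step 3: a lower bound for the deficit

Let $X$ be a random point of $S$ that is uniform on $S\cap K_y$ conditionally on $Y:=y(X)$ being $y$. Write $m_y=\Pr(Y=y)$, and assume $m_y\le2u_y$ for all $y$. Put
$$\beta=1-m_*=O(\eta^{3/4}),\qquad\Lambda=h+\sum_{\mathcal Y_1}m_y\ln\lambda_y+\sum_{\mathcal Y_2}m_y .$$
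By (6), $\Lambda=O(\eta)$. We shall prove
$$\mathcal D_w(X)/\sigma\ge\Lambda-O(\eta^{13/12}).\tag{7}$$

It suffices to show that every $\tau$-separating $v$, of total weight $W\ge1$, satisfies
$$\mathcal D_v(X)\ge\tau(\Lambda-V)-O(W\eta^{5/4}).\tag{8}$$
Indeed, take $v$ from Lemma 6(a) with $\gamma=\eta^{1/12}$, so that $W/\tau\le2\eta^{-1/6}$. Then (5) and (8) give $\mathcal D_v(X)/\tau\ge\Lambda-O(\eta^{13/12})$. The factor $(1-2\gamma)^4$ costs a further $O(\gamma\Lambda)=O(\eta^{13/12})$.

**Splitting the deficit.** For $\phi\ge0$ on $R$, let $\operatorname{Ent}\phi=E[\phi\ln\phi]-E\phi\,\ln E\phi$. This functional is nonnegative, convex and homogeneous of degree one, hence subadditive. For a probability density $f$ we have $\operatorname{Ent}E_gf\le\operatorname{Ent}f\le\operatorname{Var}f$. The deficit of the law $f\mu$ equals $\operatorname{Ent}f-\sum_gv_g\operatorname{Ent}E_gf$.

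Let $f_y$ be the density of $X$ given $Y=y$, relative to the uniform measure on $K_y$. Regard it as a density on $R$ that does not depend on the exceptional coordinates of $y$. Put
$$\phi_{g,z}=\sum_{y:\,y_g=z}m_yE_gf_y .$$
Then
$$H(X_g\mid Y_g)=\sum_{i\in g}\Pr(Y_i=*)\ln|R_i|-\sum_z\operatorname{Ent}\phi_{g,z}.$$
The terms involving $\ln|R_i|$ cancel in the deficit, so
$$\mathcal D_v(X)=\mathcal D_v(Y)+\sum_ym_y\operatorname{Ent}f_y-\sum_gv_g\sum_z\operatorname{Ent}\phi_{g,z}.$$

Let $L=\eta^{-1/2}$, so that $L\beta\le m_*$. We apply subadditivity to each $\phi_{g,z}$, after one regrouping in the case where $z$ is all stars. There, for every $y\in\mathcal Y_1$ with $i(y)\notin g$, we move $Lm_yE_gf_*$ from the term $m_*E_gf_*$ to the term $m_yE_gf_y$. The remaining coefficient of $E_gf_*$ lies in $[0,m_*]$. We obtain
$$\mathcal D_v(X)\ge\mathcal D_v(Y)+\sum_ym_y\Gamma_y .\tag{9}$$
Here, for $y\notin\mathcal Y_1$, we have $\Gamma_y=\mathcal D_v(f_y\mu)\ge0$. For $y\in\mathcal Y_1$ with $i=i(y)$,
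$$\Gamma_y=\operatorname{Ent}f_y-\sum_{g\ni i}v_g\operatorname{Ent}E_gf_y-\sum_{g\not\ni i}v_g\operatorname{Ent}E_g(f_y+Lf_*).$$

**The core.** We have $f_*=(1-\chi)/(1-h)$, so $\operatorname{Ent}f_*=-\ln(1-h)\in[h,2h]$. By (3),
$$\Gamma_*\ge h-\frac{(1-\tau)h+\tau V}{(1-h)^2}\ge\tau(h-V)-O(\eta^2).$$
Therefore
$$m_*\Gamma_*\ge\tau(h-V)-O(\eta^{7/4}).\tag{10}$$

**One exceptional coordinate.** Fix $y\in\mathcal Y_1$, and put $i=i(y)$ and $\bar f=E_{[d]\setminus\{i\}}f_*$. Define an auxiliary vector $X'$ as follows. With probability $1/(1+L)$, let $X'_i=1$ and let $X'_{-i}$ have density $f_y$. Otherwise, let $X'_i=0$ and let $X'_{-i}$ have density $\bar f$.

For $g\not\ni i$ we have $E_g\bar f=E_gf_*$, and
$$(1+L)I(X'_i;X'_g)=\operatorname{Ent}E_gf_y+L\operatorname{Ent}E_g\bar f-\operatorname{Ent}E_g(f_y+Lf_*).$$
So Lemma 5(d) gives
$$(1+L)\mathcal D_v(X')=\Gamma_y+L\Big(\operatorname{Ent}\bar f-\sum_{g\ni i}v_g\operatorname{Ent}E_g\bar f\Big)\le\Gamma_y+2Lh .$$

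On its support $f_y=1/a_y$, and everywhere $\bar f\le1/(1-h)$. Since $a_y\le1/\lambda_y$,
$$(1+L)I(X'_i;X'_{-i})\ge D\Big(f_y\,\Big\|\,\frac{f_y+L\bar f}{1+L}\Big)\ge\ln\frac{1-h}{a_y+1/L}\ge\ln\lambda_y-\frac2L-2h .$$
Lemma 5(b) now gives $\Gamma_y\ge\tau\ln\lambda_y-O(\eta^{1/2})$. As $\beta=O(\eta^{3/4})$,
$$\sum_{\mathcal Y_1}m_y\Gamma_y\ge\tau\sum_{\mathcal Y_1}m_y\ln\lambda_y-O(\eta^{5/4}).\tag{11}$$

**Several exceptional coordinates.** Let $Z_i=1[Y_i\ne*]$. By Lemma 5(c), $\mathcal D_v(Y)\ge\mathcal D_v(Z)$. For $j\in g$, consider the events
$$N=\{Z_{g\cap[j-1]}=0\},\qquad A=\{Z_j=1\},\qquad A'=\{Z_{<j}\ne0\}.$$
For any laws $P,Q$ and any event $U$, the variational formula for relative entropy gives
$$D(P\|Q)\ge P(U)-\ln\big(1+(e-1)Q(U)\big)\ge P(U)-2Q(U).$$
Apply this with $U=A\cap A'$ to the law of $(Z_j,Z_{<j})$ given $N$ and the product of its two marginals. Since $\Pr(A'\mid N)\le2\beta$, we get
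$$I(Z_j;Z_{<j}\mid Z_{g\cap[j-1]})\ge\Pr(N\cap A\cap A')-4\beta\Pr(N\cap A).$$

We sum this as in Lemma 5(a). If $i<j$ are the first two exceptional coordinates of $Y$, then $N\cap A\cap A'$ occurs for this $j$ and every $g$ containing $j$ but not $i$. For fixed $g$, the events $N\cap A$ with $j\in g$ are disjoint and have total probability at most $\beta$. Hence
$$\mathcal D_v(Y)\ge\tau\sum_{\mathcal Y_2}m_y-4W\beta^2.\tag{12}$$
Together, (9)–(12) prove (8), and hence (7).

### Step 4: choosing $X$

For (a), take $X$ uniform on $S$, so that $m_y=u_y$. By concavity, $\ln\lambda\ge(\lambda-1)\ln2$ on $[1,2]$. So (6) gives $\Lambda\ge\eta\ln2-O(\eta^{3/2})$, and (7) proves (a).

For (b), take $m_y=u_y\lambda_y^\sigma/M$ for $y\in\mathcal Y_1$, and $m_y=u_y/M$ otherwise. The normalizing constant is
$$M=1+\sum_{\mathcal Y_1}u_y(\lambda_y^\sigma-1).$$
Since $\lambda^\sigma-1\le\sigma(\lambda-1)$, we have $1\le M\le1+O(\sigma\eta)$ by (6). Also
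$$H(X)=\ln|S|+\ln M-\sigma\sum_{\mathcal Y_1}m_y\ln\lambda_y .$$
Using $H(X_g)\le\ln|\pi_gS|$ and then (7),
$$\begin{aligned}\delta_w(S)&\ge\mathcal D_w(X)+H(X)-\ln|S|\\&\ge\sigma h+\sigma\sum_{\mathcal Y_2}m_y+\ln M-O(\sigma\eta^{13/12})\\&\ge\sigma h+\sigma\sum_{\mathcal Y_2}u_y+\sum_{\mathcal Y_1}u_y(\lambda_y^\sigma-1)-O(\sigma\eta^{13/12}).\end{aligned}$$
By concavity, $\lambda^\sigma-1\ge(2^\sigma-1)(\lambda-1)$ on $[1,2]$. Moreover $\sigma\ln2\le2^\sigma-1\le\sigma$. Thus (6) gives
$$\delta_w(S)\ge(2^\sigma-1)\big(\eta-O(\eta^{13/12})\big).$$
This proves Proposition 7. ∎

## 5. From local to global

Choose $\eta_0\in(0,1)$ with $C_1\eta_0^{1/12}\le1/4$. Since $4/(3\ln2)<2$, Proposition 7(a) gives
$$\operatorname{dist}(S)\le\eta_0\quad\Longrightarrow\quad\operatorname{dist}(S)\le2\mathcal D_w(S)/\sigma .\tag{13}$$
Choose $c_0>0$ with $3\sqrt{2c_0}+2c_0\le\eta_0$. Combining a local estimate with induction on the dimension is a familiar strategy in stability problems; compare [7].

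**Proposition 8.** *If $w$ is $\sigma$-separating and $\kappa:=\mathcal D_w(S)/\sigma\le c_0$, then $\operatorname{dist}(S)\le2\kappa$.*

*Proof.* Fix $\sigma$ and induct on the dimension. In dimension one every set is a box.

Let $X$ be uniform on $S$. Let $P$ be the law of $X_{<d}$ and $\nu$ the law of $X_d$. Let $P^t$ be the uniform law on the slice $S_t=\{x:(x,t)\in S\}$. By Lemma 5(d), $\mathcal D_w(X)$ is the $\nu$-average of
$$\mathcal D_w(P^t)+\sum_{g\not\ni d}w_gD(P^t_g\|P_g).\tag{14}$$
Fix $t$ for which (14) is at most $\sigma\kappa$. By induction there is a box $B'\subset\mathbb Z^{d-1}$ with $|S_t\triangle B'|\le2\kappa|S_t|$.

We show that $P^t$ is also close to $P$. Let $X'_d$ be a fair bit, and let $X'_{<d}$ have law $P$ or $P^t$ according to its value. For $g\not\ni d$,
$$I(X'_d;X'_g)=\tfrac12D(P^t_g\|P_g)-D\big(\tfrac12(P^t_g+P_g)\,\|\,P_g\big)\le\tfrac12D(P^t_g\|P_g).$$
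So Lemma 5(d) and (a) give
$$\mathcal D_w(X')\le\tfrac12\mathcal D_w(P)+\tfrac12\sigma\kappa\le\sigma\kappa .$$
Apply Lemma 5(b) and Pinsker's inequality to $X'$ and to $X$. This yields
$$\|P-P^t\|_1\le2\sqrt{2\kappa},\qquad\big\|1_S/|S|-P\otimes\nu\big\|_1\le\sqrt{2\kappa}.$$

Put $\phi=\nu\,|S|/|S_t|$. By the triangle inequality,
$$\|1_S-1_{B'}\otimes\phi\|_1\le(3\sqrt{2\kappa}+2\kappa)|S|\le\eta_0|S| .$$
For $b\in\{0,1\}$ and $z\ge0$, we have $\int_0^1|b-1[z>u]|\,du\le|b-z|$. Hence one of the boxes $B'\times\{\phi>u\}$ differs from $S$ in at most $\eta_0|S|$ points. Now (13) completes the induction. ∎

**Proof of Theorem 1.** If $\varepsilon/\sigma>c_0/2$, the bound is trivial for large $C$. Otherwise $\varepsilon\le1/2$, and
$$\mathcal D_w(S)\le\delta_w(S)\le-\ln(1-\varepsilon)\le\varepsilon+\varepsilon^2\le2\varepsilon .$$
Proposition 8 gives $\operatorname{dist}(S)\le4\varepsilon/\sigma$. Proposition 7(b) then gives
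$$\operatorname{dist}(S)\le\frac{\varepsilon+\varepsilon^2}{2^\sigma-1}+C_1(4\varepsilon/\sigma)^{13/12}.$$
This is the required bound, since $2^\sigma-1\ge\sigma\ln2$. Together with $\operatorname{dist}(S)\le1$, it implies $\operatorname{dist}(S)=O(\varepsilon/\sigma)$.

For optimality, put equal weights on the $k$-sets, so that $1-\sigma=(k-1)/(d-1)$. For $1\le l<n$, let
$$S=\big([N]\times[n]^{d-1}\big)\cup\big(\{0\}\times[l]^{d-1}\big),\qquad a=(l/n)^{d-1}.$$
Then $|S|=n^{d-1}(N+a)$. We have $|\pi_gS|=n^{k-1}(N+a^{1-\sigma})$ if $1\in g$, and $|\pi_gS|=n^k$ otherwise. So $\Phi_w(S)=n^{d-1}(N+a^{1-\sigma})$, and we may take
$$\varepsilon=\frac{a^{1-\sigma}-a}{N+a^{1-\sigma}}.$$
A box whose first side omits $0$ or $1$ misses at least $an^{d-1}$ points of $S$. A box whose first side contains both differs from $S$ in at least $(1-a)n^{d-1}$ points of those two slices. Thus $\operatorname{dist}(S)\ge\min(a,1-a)/(N+a)$. As $a\to1/2$ and $N\to\infty$, we have $\varepsilon\to0$ and
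$$\liminf\operatorname{dist}(S)/\varepsilon\ge1/(2^\sigma-1).\qquad∎$$

**Proof of Corollary 2.** Let $m=m(\mathcal G)$ and $\sigma=\min(1/\rho(\mathcal G),1/2)$. Suppose $i$ lies in $c_im$ members of $\mathcal G$, so that $c_i\ge1$. Give each member weight $1/m$, and replace it by a random subset that keeps each of its elements $i$ independently with probability $1/c_i$. The expected weights form a fractional partition $w$.

Shrinking $g$ does not increase $|\pi_gS|$, so (1) gives $|S|\ge(1-\varepsilon)\Phi_w(S)$. For $i\ne j$ and $c=\min(c_i,c_j)$,
$$\sum_{g\supseteq\{i,j\}}w_g\le\frac{c-\sigma}{c^2}\le1-\sigma,$$
because $(c-\sigma)/c^2$ decreases for $c\ge2\sigma$. So $w$ is $\sigma$-separating. Theorem 1 applies, and $1/\sigma\le2\rho(\mathcal G)$. ∎

## 6. Stability of Shearer's inequality

We first treat symmetric laws on the discrete cube.

**Lemma 9.** *Let $X\in\{\pm1\}^d$ have density $f$ with respect to the uniform measure $\mu$, where $f(-x)=f(x)$. If $w$ is $\sigma$-separating, then $E(\sqrt f-1)^2\le C_2\mathcal D_w(X)/\sigma$.*

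*Proof.* Take $v$ from Lemma 6(b) with $\theta=10^{-5}$, and put $\kappa=\mathcal D_v(X)$. It suffices to prove the bound $O(\kappa)$. The left side is at most $2$, so we may assume $13\kappa\le1/36$.

Put $f_j=E_{[j]}f$. Then $f_j=f_{j-1}(1+b_jx_j)$, where $b_j(x_{<j})$ is the conditional mean of $X_j$, taken to be $0$ where $f_{j-1}=0$. Each $f_j$ is even and each $b_j$ is odd.

Let $T$ be the first $j$ with $|f_j-1|>1/2$, or $\infty$ if there is none. Put
$$G_j=1[T\ge j],\qquad\zeta_j=G_jb_j,\qquad e_k=\sum_{j\le k}E\zeta_j^2 .$$
Under $\mu$, the martingale $M_k=f_{k\wedge T}$ takes values in $[0,3]$. Its increments are $f_{j-1}\zeta_jx_j$, and $f_{j-1}\in[1/2,3/2]$ where $G_j=1$. Consequently
$$E(M_k-1)^2\le\tfrac94e_k,\qquad\mu(T\le k)\le9e_k .\tag{15}$$
For every stopping time $T'$ we also have
$$E\sum_{j>T'}\zeta_j^2\le4E(M_d-M_{d\wedge T'})^2\le36\,\mu(T'<\infty).\tag{16}$$

*Claim: if $e_k\le1/36$, then $e_k\le8\kappa$.*

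The function $\chi=1[T\le k]$ is even, so $V(\chi)=0$. By (15), $E\chi\le1/4$. Let $T_g$ be the first $j$ with $E_{g\cap[j]}\chi>1/2$, or $\infty$. The $L^2$ maximal inequality for martingales, (3) and (15) give
$$\sum_gv_g\,\mu(T_g<\infty)\le16\sum_gv_g\operatorname{Var}(E_g\chi)\le144\,\theta e_k .\tag{17}$$

Let $j\le k$ and $j\in g$, and let $b'$ be the conditional mean of $X_j$ given $X_{g\cap[j-1]}$. By Pinsker's inequality,
$$4I(X_j;X_{<j}\mid X_{g\cap[j-1]})\ge2E[f_{j-1}(b_j-b')^2]\ge E[G_j(b_j-b')^2].$$
The event $\{T_g\ge j\}$ depends only on $x_g$. On it, $E_gG_j\ge1-E_{g\cap[j-1]}\chi\ge1/2$, and hence
$$E_g[G_j(b_j-b')^2]=E_g\zeta_j^2-2b'E_g\zeta_j+b'^2E_gG_j\ge E_g\zeta_j^2-2(E_g\zeta_j)^2 .$$
It follows that
$$4I(X_j;X_{<j}\mid X_{g\cap[j-1]})\ge E\zeta_j^2-E\big[\zeta_j^2\,1[T_g<j]\big]-2E(E_g\zeta_j)^2 .$$

The function $\zeta_j$ is odd and depends only on $x_{<j}$. So its Efron–Stein components are indexed by nonempty subsets of $[j-1]$, which gives
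$$\sum_{g\ni j}v_gE(E_g\zeta_j)^2\le\theta E\zeta_j^2 .$$
Sum over $j\le k$ and $g\ni j$ with weights $v_g$. By Lemma 5(a), (16) and (17),
$$4\kappa\ge(1-36\cdot144\,\theta-2\theta)e_k\ge e_k/2 .$$
This proves the claim.

Since $X_k$ has mean zero, Pinsker's inequality and Lemma 5(b) give
$$e_k-e_{k-1}\le4I(X_k;X_{<k})\le5\kappa .$$
So $e_{k-1}\le8\kappa$ implies $e_k\le13\kappa\le1/36$, and then $e_k\le8\kappa$ by the claim. By induction, $e_d\le8\kappa$.

Finally, $(\sqrt f-1)^2\le(M_d-1)^2$ on $\{T=\infty\}$. On $\{T\le d\}$ we use $(\sqrt f-1)^2\le f+1$, and note that $f$ and $M_d\le3$ have the same integral over this event. By (15),
$$E(\sqrt f-1)^2\le\tfrac94e_d+36e_d=O(\kappa).\qquad∎$$

Let $\Omega=\prod\Omega_i$ be a finite product set. For $\xi\in\{\pm1\}^d$, let $s_\xi$ be the involution of $\Omega\times\Omega$ that swaps the $i$th coordinates of the two points whenever $\xi_i=-1$. We use the following analysis of the "product test".

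**Theorem** (Harrow–Montanaro [8, Theorem 1]). *Let $\psi\in\ell^2(\Omega)$ be a unit vector. Let $\omega$ be the maximum of $|\langle\psi,\phi_1\otimes\dots\otimes\phi_d\rangle|^2$ over complex unit vectors $\phi_i\in\ell^2(\Omega_i)$. Then*
$$P_{\rm test}(\psi):=\Big\|2^{-d}\sum_\xi(\psi\otimes\psi)\circ s_\xi\Big\|_2^2\le1-\tfrac{11}{512}(1-\omega).$$

**Proof of Theorem 3.** Let $X,X'$ have law $P$, let $\xi$ be uniform on $\{\pm1\}^d$, and let all three be independent. Put $Z=s_\xi(X,X')$. The vector $(Z_i,\xi_i)_i$ is a coordinatewise relabelling of $(X_i,X'_i,\xi_i)_i$, so its deficit is $2\mathcal D_w(X)$. By Lemma 5(c),
$$\sum_z\Pr(Z=z)\,\mathcal D_w(\xi\mid Z=z)\le2\mathcal D_w(X).$$
The density $f_z$ of $\xi$ given $Z=z$ satisfies $\Pr(Z=z)f_z(\xi)=(P\otimes P)(s_\xi z)$. In particular, $f_z$ is even. Using $u^2\ge2u-1$ and Lemma 9,
$$\begin{aligned}P_{\rm test}(\sqrt P)&=\sum_z\Pr(Z=z)\big(E\sqrt{f_z}\big)^2\\&\ge1-\sum_z\Pr(Z=z)\,E\big(\sqrt{f_z}-1\big)^2\ \ge\ 1-2C_2\mathcal D_w(X)/\sigma .\end{aligned}$$
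Hence $1-\omega=O(\mathcal D_w(X)/\sigma)$ for $\psi=\sqrt P$. Take $Q=\bigotimes_i|\phi_i|^2$ for maximizing $\phi_i$. Then $\sum_x\sqrt{P(x)Q(x)}\ge\sqrt\omega\ge\omega$, so
$$\sum_x\big(\sqrt{P(x)}-\sqrt{Q(x)}\big)^2\le2(1-\omega).\qquad∎$$

## 7. The edge-isoperimetric inequality

**Proof of Theorem 4.** Put $t=d\sqrt\varepsilon$. A single point of $S$ is a cube differing from $S$ in fewer than $|S|$ points. So we may assume that $t$ is less than a small absolute constant. As in [6], we start from the Loomis–Whitney proof of the isoperimetric inequality.

*Projections.* Let $a=|S|^{1/d}$ and $z_i=|\pi_{[d]\setminus\{i\}}S|/a^{d-1}$. Let $N_i$ count the lines in direction $i$ that meet $S$ in a nonempty set other than an interval. Every line meeting $S$ contains at least two boundary edges, and those counted by $N_i$ contain at least four. So (2) gives
$$\sum_i\ln z_i+\sum_i(z_i-1-\ln z_i)+a^{1-d}\sum_iN_i\le d\varepsilon .$$
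All three terms are nonnegative, the first by Loomis–Whitney. Each is therefore at most $d\varepsilon\le t^2$.

The bound on the second term gives $\ln z_i=O(t)$, and then $\sum_i(\ln z_i)^2\le2d\varepsilon(1+O(t))$. By Cauchy–Schwarz,
$$\sum_i|\ln z_i|\le\sqrt2\,t+O(t^2).$$
The bound on the first term says that $\delta_w(S)\le d\varepsilon/(d-1)$ for the Loomis–Whitney weights. By Theorem 1 there is a box $B=\prod B_i$ with $|S\triangle B|=\eta|S|$ and $\eta=O(d\varepsilon)$. Thus $d\eta=O(t^2)$.

*Side lengths.* Put $n_i=|B_i|$ and $u_i=\ln(n_i/a)$. Since
$$n_i|\pi_{[d]\setminus\{i\}}S|\ge|S\cap B|\ge(1-\eta)|S|,$$
we have $u_i+\ln z_i\ge-2\eta$. Also $\sum_i(u_i+\ln z_i)\le\eta+d\varepsilon$. Hence
$$\sum_i|u_i+\ln z_i|\le\eta+d\varepsilon+4d\eta=O(t^2),$$
and so
$$U:=\sum_i|u_i|\le\sqrt2\,t+O(t^2).$$

*The sides are nearly intervals.* The number of lines in direction $i$ meeting $B$ is $|B|/n_i\ge e^{-U}a^{d-1}\ge2N_i$. So at least half of them meet $S$ in a possibly empty interval. One of these contains at most $2\eta|S|n_i/|B|\le4\eta n_i$ points of $S\triangle B$.

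Lengthening or shortening its interval gives an interval $I_i$ with $|I_i|=n_i$ and $|I_i\triangle B_i|\le8\eta n_i$. Put $I=\prod I_i$. Replacing one side at a time gives
$$|B\triangle I|\le8d\eta|B|=O(t^2)|S| .$$

*Passing to a cube.* Choose $n\in\{n_1,\dots,n_d\}$ to be a median of these numbers. A median minimizes the sum of absolute deviations, so the numbers $r_i=|\ln(n_i/n)|$ have sum at most $U$.

Lengthen or shorten the intervals $I_i$ to size $n$, one at a time, to obtain a cube $Q$. Step $i$ changes at most $(e^{r_i}-1)e^{r_1+\dots+r_{i-1}}|I|$ points. Hence $|I\triangle Q|\le(e^U-1)|I|$. Since $|I|=|B|\le(1+\eta)|S|$,
$$|S\triangle Q|\le\big(\sqrt2\,t+O(t^2)\big)|S| .$$

*Optimality.* Fix an even $d$, let $S=[n]^{d/2}\times[n+1]^{d/2}$, and let $n\to\infty$. Equality holds in (2) with
$$\varepsilon=\frac{2n+1}{2\sqrt{n(n+1)}}-1\sim\frac1{8n^2}.$$
Every cube $Q$ has at most $n^d$ or at least $(n+1)^d$ points. Therefore
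$$\frac{|S\triangle Q|}{|S|}\ge(1-o(1))\frac d{2n}=(1-o(1))\sqrt2\,d\sqrt\varepsilon .$$
Since $d$ can be arbitrarily large, no bound of the form $C\sqrt{d\varepsilon}$ holds. ∎

## References

1. B. Ammari, *Sharp quantitative stability of extremizable Brascamp–Lieb inequalities*, arXiv:2611.39551.
2. E. Arıkan, *Channel polarization: a method for constructing capacity-achieving codes for symmetric binary-input memoryless channels*, IEEE Trans. Inform. Theory 55 (2009).
3. B. Barber, J. Erde, P. Keevash and A. Roberts, *Isoperimetric stability in lattices*, arXiv:2007.14457.
4. B. Bollobás and A. Thomason, *Projections of bodies and hereditary properties of hypergraphs*, Bull. London Math. Soc. 27 (1995).
5. F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, *Some intersection theorems for ordered sets and graphs*, J. Combin. Theory Ser. A 43 (1986).
6. D. Ellis, E. Friedgut, G. Kindler and A. Yehudayoff, *Geometric stability via information theory*, Discrete Analysis 2016:10; arXiv:1510.00258.
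7. D. Ellis, N. Keller and N. Lifshitz, *On the structure of subsets of the discrete cube with small edge boundary*, arXiv:1612.06680.
8. A. W. Harrow and A. Montanaro, *Testing product states, quantum Merlin–Arthur games and tensor optimisation*, J. ACM 60 (2013); arXiv:1001.0017.
9. D. Harutyunyan, *Quantitative anisotropic isoperimetric and Brunn–Minkowski inequalities for convex sets with improved defect estimates*, ESAIM Control Optim. Calc. Var. 24 (2018), 479–494.
10. G. Jakhar, G. R. Kurri, S. Chillara and V. M. Prabhakaran, *On Han- and Shearer-type information inequalities: equality conditions and combinatorial applications*, arXiv:2610.18693.
11. P. Keevash, N. Lifshitz, E. Long and D. Minzer, *Hypercontractivity for global functions and sharp thresholds*, J. Amer. Math. Soc. 37 (2024).
12. L. H. Loomis and H. Whitney, *An inequality related to the isoperimetric inequality*, Bull. Amer. Math. Soc. 55 (1949), 961–962.
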